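\documentclass[onecolumn,amsmath,amssymb,10pt,pra]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\gs}{\mathrm{g}_s}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\A}{\bm{\mathcal{A}}}
\newcommand{\ez}{\hat{\bm z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A quantum invariance theorem for geonium in curved spacetime\\
and the tidal shift of the electron $\gs$-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirac equation with anomalous magnetic moment for an electron in a
Penning trap, at rest in an arbitrary static vacuum spacetime. The energy levels
are expanded in $\hbar$ with controlled remainders, while the acceleration, the
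curvature and the ratios of the trap frequencies are kept exact. For a vertical,
axially symmetric trap with arbitrary field profiles we obtain all level
differences through order $\hbar^2$ in closed form. For a trap of any shape and
orientation we derive the first quantum correction to the Brown--Gabrielse
invariance theorem. The quartic anharmonicity and the magnetic bottle cancel
from this relation, but the spacetime curvature does not. It shifts the measured
$\gs$-factor by the relative amount $\hbar T_{zz}/(2mc^2\omega_c)$, where
$T_{zz}$ is the tidal tensor along the magnetic field and $\omega_c$ is the
cyclotron frequency. For a symmetric vertical trap on Earth this term equals
$-2.1\times10^{-39}$ and outweighs the acceleration effect of
$6.1\times10^{-40}$ found by Ulbricht, M\"uller and Surzhykov
[Phys. Rev. D \textbf{100}, 064029 (2019)].
\end{abstract}
\maketitle

\section{Introduction}

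The magnetic moment of the electron is inferred from the spectrum of
\emph{geonium}, a single electron bound in a Penning trap \cite{BG86}. Such
measurements determine the $\gs$-factor to $1.3$ parts in $10^{13}$
\cite{Hanneke,Fan,Review}, although no real trap has ideal fields. This is
possible because of the invariance theorem of L.~S.~Brown and G.~Gabrielse
\cite{BG82},
\begin{equation}
\omega_+^2+\omega_z^2+\omega_-^2=\omega_c^2 , \label{eq:BG}
\end{equation}
which gives the free cyclotron frequency in terms of the three motional
frequencies of a misaligned and elliptic trap. Equation~(\ref{eq:BG}) concerns
harmonic, non-relativistic motion in flat spacetime. The frequency shifts due to
special relativity and to weak, axially symmetric field imperfections have been
calculated separately \cite{BG86,Ketter,Wienczek}.

The influence of gravity has been studied for atoms \cite{Parker,Jentschura}, for
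Landau levels \cite{Landry} and for the Dirac Hamiltonian in general
\cite{OST17,Alibabaei}. Two works are closest to the present one. S.~Ulbricht,
R.~A.~M\"uller and A.~Surzhykov \cite{UMS} considered an ideal Penning trap with
constant acceleration $g$. They applied first order perturbation theory at order
$1/c^2$, evaluated it for the axial and magnetron ground state with
$\omega_z\ll\omega_c$, and found a relative shift of $\gs$ of size
$g^2/(2c^2\omega_c^2)=6.1\times10^{-40}$. A.~Ito \cite{Ito} added rotation and
curvature at linear order, but left out the electric field and the gravitational
distortion of the magnetic field. Besides a rotational shift, he reported a
spin-orbit shift proportional to $g\hbar^{1/2}$, of order $10^{-25}$, and a
classical tidal shift of order $10^{-30}$. The estimates for a static
gravitational field thus differ by fifteen orders of magnitude, and neither
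accounts for imperfections of the trap.

Here we solve the static problem through the first quantum correction to the
frequencies, for general spacetimes and general traps. The spacetime and the
Dirac Hamiltonian are introduced in Secs.~\ref{sec:metric} and \ref{sec:dirac}.
In Sec.~\ref{sec:reduction} we expand the levels in $\hbar$ without assuming
gravity to be weak. The constraints from the Maxwell equations and the harmonic
motion are the subject of Secs.~\ref{sec:maxwell} and \ref{sec:harmonic}.
Section~\ref{sec:vertical} gives the spectrum of a vertical trap for all quantum
numbers, Eq.~(\ref{eq:levels}). Our main result, the quantum invariance theorem
(\ref{eq:main}), follows in Sec.~\ref{sec:theorem}. In Sec.~\ref{sec:gfactor} we
use it to show that the two static shifts of Ref.~\cite{Ito} are absent, and that
curvature instead causes a quantum shift which, to our knowledge, has not been
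reported. We conclude in Sec.~\ref{sec:summary}.

\section{Electron in a static gravitational field}

\subsection{Static spacetime near the trap center}\label{sec:metric}

We use units with $c=m=1$, where $m$ is the electron mass. A static spacetime has
the line element
\begin{equation}
\dd s^2=N^2\dd t^2-h_{ij}\,\dd x^i\dd x^j ,
\end{equation}
with smooth, time independent $N$ and $h_{ij}$. The origin is the equilibrium
position of the electron, and $N(0)=1$, so that $t$ is the proper time there.
Near the origin we assume the vacuum Einstein equations,
\begin{equation}
\Delta_hN=0,\qquad \mathrm{Ric}(h)_{ij}=N^{-1}\nabla_i\nabla_jN .
\label{eq:einstein}
\end{equation}
The proper acceleration of the trap center is $\bm g=\nabla N(0)$, and the tidal
tensor $T_{ij}=\nabla_i\nabla_jN(0)$ is traceless. We write
$\tau=\frac12\bm x\cdot T\bm x$.

The metric $(1-\tau)^2\delta_{ij}$ has the Ricci tensor $T_{ij}$ at the origin.
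In three dimensions the Ricci tensor determines the curvature, and hence the
metric in normal coordinates up to cubic terms. We can therefore choose
coordinates in which
\begin{equation}
h_{ij}=W^2\delta_{ij}+O(x^3),\qquad W=1-\tau,\qquad
N=1+\bm g\cdot\bm x+\tau+N_3+O(x^4). \label{eq:metric}
\end{equation}
A numerical subscript on a field denotes its homogeneous Taylor term of that
degree. From now on $\nabla$, $\Delta$ and all vector products are Euclidean, and
$F=N/W$. The Rindler spacetime of Ref.~\cite{UMS} is the special case
$N=1+\bm g\cdot\bm x$, $h_{ij}=\delta_{ij}$.

\subsection{Dirac Hamiltonian with anomalous magnetic moment}\label{sec:dirac}

The trap is described by smooth static potentials $\Phi$ and $\bm A$, treated as
test fields. We absorb the charge $q$ by defining
\begin{equation}
\varphi=q\Phi,\qquad \A=-q\bm A,\qquad \bm b=\nabla\times\A,\qquad
\bm\pi=-i\hbar\nabla+\A .
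\end{equation}
The $z$-axis is chosen such that $\bm b_0=\omega_c\ez$ with $\omega_c>0$. The
direction of $\bm g$ is arbitrary. We take $\varphi(0)=0$ and the gauge
$\A_{j+1}=\bm b_j\times\bm x/(j+2)$. The anomaly $a$ is a given constant, and
\begin{equation}
\kappa=\gs/2=1+a .
\end{equation}

Let $e_i^{\,j}$ be an orthonormal triad of $h$, and let the spinor be rescaled so
that its norm is $\int\psi^\dagger\psi\,\dd^3x$. The Dirac equation with Pauli
coupling then has the Hermitian Hamiltonian \cite{OST17}
\begin{equation}
H=\beta N+\varphi+\tfrac12\{N\alpha^ie_i^{\,j},\pi_j\}+\hbar\Upsilon\gamma_5
+a\beta\Big(N\bm S\cdot\hat{\bm b}
-\frac{i\hbar}{2}\alpha^ie_i^{\,j}\partial_j\varphi\Big). \label{eq:H}
\end{equation}
Here $\bm S$ is the spin operator, $\hat{\bm b}$ collects the triad components of
the magnetic field, and $\Upsilon$ is a constant multiple of
$N\epsilon^{ijk}h(e_i,[e_j,e_k])$. By Eq.~(\ref{eq:metric}) we may take
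$e_i^{\,j}=\delta_i^j/W+O(x^3)$. Then $\hat{\bm b}=\bm b/W^2+O(x^3)$ and
$\Upsilon=O(x^2)$.

\subsection{Reduction of the Hamiltonian around the equilibrium}
\label{sec:reduction}

The potential energy of an electron at rest is
\begin{equation}
U=N-1+\varphi=\tfrac12\bm x\cdot K\bm x+U_3+U_4+\dots
\end{equation}
It has no linear term, because the electric field supports the electron at the
origin. We expand in $\hbar$ at fixed fields and quantum numbers, that is, in
quantities such as $\hbar\omega_c/mc^2\approx10^{-9}$. In a low-lying state
$\bm x$ and $\bm\pi$ are of order $\hbar^{1/2}$, and $\bm S$ is of order $\hbar$.
A term of order $\hbar^{j/2}$ is said to have weight $j$.

In Appendix~\ref{app:reduction} we eliminate the small spinor components. Through
weight four, and up to an additive constant, the levels of $H-1$ are those of the
Weyl ordered two-component operator
\begin{align}
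\HH={}&U+\frac{N}{W^2}\Big(\frac{\bm\pi^2}{2}+\kappa\bm S\cdot\bm b\Big)
+\bm S\cdot\Big[\nabla\Big(\frac U2+\tau+a\varphi\Big)\times\bm\pi\Big]
\nonumber\\
&-\frac{(\bm\pi^2)^2}{8}-\frac{\bm\pi^2}{2}\bm S\cdot\bm b
-\frac a2(\bm S\cdot\bm\pi)(\bm b\cdot\bm\pi). \label{eq:Heff}
\end{align}
No power of $\bm g$ or $T$ has been dropped. From here on $\bm\pi$ stands for its
leading part $-i\hbar\nabla+\A_1$. Sorting Eq.~(\ref{eq:Heff}) by weight gives
\begin{align}
\HH_2&=\tfrac12\bm\pi^2+\tfrac12\bm x\cdot K\bm x+\kappa\omega_cS_z,\\
\HH_3&=U_3+\bm\pi\cdot\A_2+\kappa\bm S\cdot\bm b_1
+(\bm g\cdot\bm x)\big(\tfrac12\bm\pi^2+\kappa\omega_cS_z\big)
-a\,\bm S\cdot(\bm g\times\bm\pi), \label{eq:H3}
\end{align}
and $\HH_4=\HH_A+\HH_B+\HH_C+\HH_D+\HH_E$ with
\begin{align}
\HH_A&=U_4+\bm\pi\cdot\A_3+\kappa\bm S\cdot\bm b_2,\nonumber\\
\HH_B&=3\tau\big(\tfrac12\bm\pi^2+\kappa\omega_cS_z\big),\nonumber\\
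\HH_C&=\bm S\cdot(C\bm x\times\bm\pi),\qquad C=(\tfrac12+a)K+(1-a)T,
\label{eq:H4}\\
\HH_D&=-\tfrac18(\bm\pi^2)^2-\tfrac12\omega_c\bm\pi^2S_z
-\tfrac a2\omega_c\pi_z\,\bm S\cdot\bm\pi,\nonumber\\
\HH_E&=\tfrac12\A_2^2+(\bm g\cdot\bm x)(\bm\pi\cdot\A_2+\kappa\bm S\cdot\bm b_1)
-a\,\bm S\cdot(\bm g\times\A_2).\nonumber
\end{align}
The last term of Eq.~(\ref{eq:H3}) has the coefficient $-a$, whereas the inertial
spin-orbit coupling of a free particle \cite{HehlNi} has $\frac12$. The
difference comes from the supporting electric field, whose importance for spin
motion is known from storage rings \cite{OST16}.

\section{Geonium in a static gravitational field}

\subsection{The trap fields in curved spacetime}\label{sec:maxwell}

We do not select a particular solution of the Maxwell equations. We use only that
there are no sources near the electron, so that the results hold for all
electrodes and coils.

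Gauss's law reads $\mathrm{div}_h(N^{-1}\mathrm{grad}_h\varphi)=0$. With
$\Delta_hN=0$ it becomes $N\Delta_hU=h^{ij}\partial_iN\,\partial_j(U-N)$. Since
$\nabla U=O(x)$, the remainder of $h_{ij}$ in Eq.~(\ref{eq:metric}) contributes
only at third order, and
\begin{equation}
\Delta U=\nabla\ln F\cdot\nabla U-|\nabla N|^2/N+O(x^3). \label{eq:gauss}
\end{equation}
We insert $\ln F=\bm g\cdot\bm x+2\tau-\frac12(\bm g\cdot\bm x)^2+O(x^3)$. The
terms of degree zero and two are
\begin{equation}
\tr K=-g^2,\qquad \Delta U_4=2\,T\bm x\cdot K\bm x-|T\bm x|^2+y,
\label{eq:maxE}
\end{equation}
where
\begin{equation}
y=\bm g\cdot\nabla(U_3-2N_3)-(\bm g\cdot\bm x)\,\bm g\cdot(K-2T)\bm x
-g^2\big[(\bm g\cdot\bm x)^2-\tau\big].
\end{equation}
The magnetic field obeys $\nabla\cdot\bm b=0$ and
$\mathrm{curl}_h(N\hat{\bm b})=0$, that is, $\nabla\times(F\bm b)=O(x^2)$. Hence
$\Delta\bm b=\nabla\times(\nabla\ln F\times\bm b)$ at the origin, which gives
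\begin{equation}
\Delta\bm b_2=2T\bm b_0+\bm y_b,\qquad
\bm y_b=\bm g\times(\bm b_0\times\bm g)-(\bm g\cdot\nabla)\bm b_1 .
\label{eq:maxB}
\end{equation}
These equations leave the source-free parts of $U_4$ and $\bm b_2$ undetermined.
They are the quartic anharmonicity and the magnetic bottle of the apparatus.

\subsection{Harmonic motion and the energy levels}\label{sec:harmonic}

We assume that the classical orbital motion generated by $\HH_2$ is stable, with
frequencies $\omega_+,\omega_z,\omega_->0$. We also exclude resonances by
assuming that these frequencies and $\kappa\omega_c$ are rationally independent.
A linear canonical transformation then diagonalizes $\HH_2$, with the simple
eigenvalues
\begin{equation}
\hbar\sum_j\epsilon_j\omega_jI_j+\hbar\kappa\omega_cs,\qquad
(I_+,I_z,I_-)=(n+\tfrac12,\,k+\tfrac12,\,\ell+\tfrac12),\qquad s=\pm\tfrac12 .
\end{equation}
The sign $\epsilon_j=\pm1$ is negative for the magnetron mode. Because of this
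sign, and because the fields are specified only locally, the levels of geonium
are defined by quasi-stationary states.

Appendix~\ref{app:reduction} establishes the following. For each $(n,k,\ell,s)$
there is a series
\begin{equation}
E\sim1+\hbar E^{(1)}+\hbar^2E^{(2)}+\dots \label{eq:series}
\end{equation}
in integer powers of $\hbar$. If $E_{[L]}$ is its truncation after $\hbar^L$,
there is a normalized smooth spinor $\psi$, supported near the origin, with
\begin{equation}
\|(H-E_{[L]})\psi\|\le C_L\hbar^{L+1}. \label{eq:quasi}
\end{equation}
Thus, for any self-adjoint boundary condition at the electrodes, $\psi$ is
stationary under the full Dirac evolution up to an error $C_L|t|\hbar^L$. Up to a
common constant, $\hbar^2E^{(2)}$ is the first order shift due to $\HH_4$ plus
the second order shift due to $\HH_3$.

\subsection{Energy levels of a vertical trap}\label{sec:vertical}

Let the spacetime and the trap be axially symmetric, so that $\bm g=g\ez$. This
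includes a vertical trap in Rindler or Schwarzschild spacetime. In this section
and in Appendix~\ref{app:vertical}, $T$ means $T_{zz}$. With the cylindrical
radius $\rho$, the fields are, to the required order,
\begin{equation}
U=u(z)-\frac{w(z)}{4}\rho^2+\frac{u_\perp}{64}\rho^4,\qquad
\mathcal A_\phi=\frac{b(z)}{2}\rho-\frac{\mu}{16}\rho^3,\qquad
\frac{N}{W^2}=M(z)-\frac{3T}{4}\rho^2, \label{eq:axial}
\end{equation}
where $M=1+gz+\frac32Tz^2$. The profiles $u(z)=\frac12\omega_z^2z^2+\dots$ and
$b(z)=\omega_c+\dots$ are free. The other coefficients follow from
Eqs.~(\ref{eq:gauss})--(\ref{eq:maxB}) and from $\Delta N_3=gTz$, which is a
consequence of Eq.~(\ref{eq:einstein}):
\begin{align}
w(z)&=\partial_z^2u-\partial_z\ln F\,\partial_zu+(\partial_zN)^2/N+O(z^3),
\nonumber\\
\mu&=\big[\partial_z^2b+g\,\partial_zb-2Tb\big]_{z=0}, \label{eq:coeff}\\
u_\perp&=\big[\partial_z^2w-g\,\partial_zw+2Tw-T^2-3g^2T
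+2g\,\partial_z^3N\big]_{z=0}.\nonumber
\end{align}
At each height we define the radial frequencies and the transverse energy,
\begin{equation}
D=\sqrt{M^2b^2-2Mw},\qquad \omega_\pm=\tfrac12(Mb\pm D),\qquad
\FF=\hbar\,(\omega_+I_+-\omega_-I_-+\kappa Mb\,s).
\end{equation}
A prime denotes $\sqrt M\,\dd/\dd z$, and all functions are evaluated at $z=0$
after differentiation. We also set
\begin{equation}
r_\pm=\frac{2\hbar I_\pm}{D},\qquad r_z=\frac{\hbar I_z}{\omega_z},\qquad
\eta=\frac12\Big(\frac{D'}{D}-g\Big),\qquad
\lambda_\pm=ag\,\omega_\pm-\frac{\kappa b'}{2}.
\end{equation}
The calculation in Appendix~\ref{app:vertical} yields
\begin{align}
E_{n,k,\ell,s}={}&1+\hbar\omega_zI_z+\FF
+\Big(\frac{u''''}{16}-\frac{5u'''^2}{48\omega_z^2}\Big)r_z^2
+\Big(\FF''-\frac{u'''\FF'}{\omega_z^2}\Big)\frac{r_z}{2}
-\frac{\FF'^2}{2\omega_z^2}\nonumber\\
&+\frac{D^2\eta^2\,[D^2r_+r_--2\omega_z^2r_z(r_++r_-)]}{4(D^2-\omega_z^2)}
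+\frac{\hbar s}{2}\sum_\pm\frac{\lambda_\pm^2r_\pm}{\kappa\omega_c-\omega_\pm}
\nonumber\\
&-\frac{\mu D}{32}(r_+^2-r_-^2)
+\frac{u_\perp-2\omega_c\mu}{64}(r_+^2+4r_+r_-+r_-^2)
-\frac{\kappa\hbar s}{4}(\mu+3T\omega_c)(r_++r_-)\nonumber\\
&-\frac{3T}{8}\big[\omega_+^2r_+^2+\omega_c^2r_+r_-+\omega_-^2r_-^2
+\omega_z^2r_z(r_++r_-)\big]\nonumber\\
&-\frac{\hbar s}{4}\big[(1+2a)w+2(1-a)T\big](\omega_+r_++\omega_-r_-)
-\frac a2\hbar s\,\omega_c\omega_z^2r_z\nonumber\\
&-\frac18\big(\omega_+^2r_++\omega_-^2r_-+\omega_z^2r_z+2\hbar\omega_cs\big)^2
-\frac{w^2r_+r_-+\omega_z^4r_z^2}{16}+\hbar^2e_0+O(\hbar^3). \label{eq:levels}
\end{align}
The constant $e_0$ is the same for all states and cancels from every transition.
Equation~(\ref{eq:levels}) is exact in $g$, $T$, $a$ and $\omega_z/\omega_c$. For
$\omega_z\ll\omega_c$ its last line reduces to the familiar relativistic shift
$-\frac18\hbar^2\omega_c^2(1+2n+2s)^2$ \cite{BG86,UMS}.

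\subsection{Quantum invariance theorem for an arbitrary trap}\label{sec:theorem}

We now drop all symmetry assumptions. Consider the four fundamental transitions,
which start in the state $n=k=\ell=0$, $s=-\frac12$ and raise one quantum number
by one. We denote their positive frequencies by $\bar\omega_+$, $\bar\omega_z$,
$\bar\omega_-$ and $\bar\omega_s$. The difference $\bar\omega_s-\bar\omega_+$ is
the anomaly frequency measured in experiments. The combination of interest is
\begin{equation}
\Sigma=\bar\omega_+^2+\bar\omega_z^2+\bar\omega_-^2-\bar\omega_s^2/\kappa^2 .
\end{equation}
To express it we need the symmetrized moments of the harmonic state
$n=k=\ell=0$,
\begin{equation}
X_{ij}=\av{x_ix_j},\qquad \Pi_{ij}=\av{\pi_i\pi_j},\qquad
\bm\Lambda=\av{\bm x\times\bm\pi}.
\end{equation}
They are proportional to $\hbar$ and depend only on $K$ and $\bm b_0$. Finally,
we call $\bm g$, $\bm b_1$, $U_3$ and $N_3$ the \emph{odd data}, since they all
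vanish in an inversion symmetric configuration.

The result, proved in Appendix~\ref{app:theorem}, is the following.
\emph{For every stable, non-resonant trap with source-free static fields in a
static vacuum spacetime,}
\begin{equation}
\bar\omega_+^2+\bar\omega_z^2+\bar\omega_-^2
-\Big(\frac{2\bar\omega_s}{\gs}\Big)^2
=-g^2+\Delta_{\rm rel}+\Delta_{\rm tid}+\Delta_{\rm odd}+O(\hbar^2),
\label{eq:main}
\end{equation}
\emph{where the three corrections are proportional to $\hbar$, and}
\begin{align}
\Delta_{\rm rel}&=\hbar\omega_c^3
-\frac{1+2a}{1+a}\,\omega_c^2(\Pi_{xx}+\Pi_{yy})-\tr(K\Pi)
+\frac{\omega_c}{2}\Big[(1+3a)\hbar\ez+\frac{1+2a}{1+a}\bm\Lambda\Big]
\cdot K\ez, \label{eq:rel}\\
\Delta_{\rm tid}&=-\omega_c\Big[2a\hbar\ez+\frac{1+3a}{1+a}\bm\Lambda\Big]
\cdot T\ez+\tr\big[(2TK-T^2)X\big]. \label{eq:tid}
\end{align}
\emph{The term $\Delta_{\rm odd}$ is given by Eq.~(\ref{eq:odd}) and is at least
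quadratic in the odd data. None of the three corrections depends on the quartic
anharmonicity or on the magnetic bottle.}

Each of the four frequencies is, in general, shifted by these imperfections. It
is well known that a bottle shifts the spin and cyclotron lines in nearly the
same proportion \cite{Hanneke}. In $\Sigma$ the cancellation is exact at order
$\hbar$, for any shape, orientation and frequency ratio, because $U_4$ and
$\bm b_2$ enter only through their Laplacians. These are fixed by
Eqs.~(\ref{eq:maxE}) and (\ref{eq:maxB}). Hence the tidal term can be found
without knowing how curvature distorts the fields of a particular apparatus,
which was the obstacle noted in Ref.~\cite{Ito}.

If $K$ is axially symmetric about $\bm b_0$, we call the trap aligned. Then
$K=\mathrm{diag}(-w/2,-w/2,\omega_z^2)$ with $w=\omega_z^2+g^2$, and with
$D=(\omega_c^2-2w)^{1/2}$ the non-zero moments are
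\begin{equation}
X_{xx}=X_{yy}=\frac{\hbar}{D},\quad X_{zz}=\frac{\hbar}{2\omega_z},\quad
\Pi_{xx}=\Pi_{yy}=\frac{\hbar(\omega_c^2-w)}{2D},\quad
\Pi_{zz}=\frac{\hbar\omega_z}{2},\quad \Lambda_z=\frac{\hbar\omega_c}{D}.
\end{equation}
For any orientation of $\bm g$ and $T$ we obtain
\begin{equation}
\Delta_{\rm tid}=-\hbar T_{zz}\Big[2a\omega_c
+\frac{1+3a}{1+a}\frac{\omega_c^2}{D}-\omega_z-\frac wD\Big]-\tr(T^2X).
\label{eq:tidal}
\end{equation}
As a check, $K\to0$ gives $\Delta_{\rm rel}\to-a\hbar\omega_c^3/\kappa$. The same
value follows from the exact Landau levels
$[1+\hbar\omega_c(1+2n+2s)]^{1/2}+a\hbar\omega_cs$.

\subsection{Consequences for measurements of the $\gs$-factor}
\label{sec:gfactor}

Solving Eq.~(\ref{eq:main}) for $\gs$ gives
\begin{equation}
\frac{\gs}{2}=\frac{\bar\omega_s}
{\sqrt{\bar\omega_+^2+\bar\omega_z^2+\bar\omega_-^2+g^2
-\Delta_{\rm rel}-\Delta_{\rm tid}-\Delta_{\rm odd}}}+O(\hbar^2),
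\label{eq:gformula}
\end{equation}
where leading order values of $a$, $K$ and $\omega_c$ suffice in the corrections.
The term $\Delta_{\rm rel}$ is present in flat spacetime as well. An analysis
that keeps it, but omits the other corrections, returns $\gs+\delta\gs$. To first
order in the omitted terms,
$\delta\gs/\gs=(g^2-\Delta_{\rm tid}-\Delta_{\rm odd})/(2\omega_c^2)$. For an
aligned trap, to first order in $T$ and with units restored, this is
\begin{equation}
\frac{\delta\gs}{\gs}=\frac{g^2}{2c^2\omega_c^2}
+\frac{\hbar T_{zz}}{2mc^2\omega_c}
\Big[1+2a+\frac{2a}{1+a}-\frac{\omega_z}{\omega_c}
+O\Big(\frac{w}{\omega_c^2}\Big)\Big]-\frac{\Delta_{\rm odd}}{2\omega_c^2}.
\label{eq:shift}
\end{equation}
In a weak field $T$ is now the Hessian of the Newtonian potential.

The first term is classical and has the magnitude found in Ref.~\cite{UMS}. That
work defines the axial frequency by the trap voltage, whereas we use the observed
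frequency, so signs and angular factors cannot be compared directly. The two
static shifts of Ref.~\cite{Ito} do not appear. The classical tidal force is part
of $K$ and is already contained in the observed frequencies. A shift proportional
to $g\hbar^{1/2}$ is excluded by Eq.~(\ref{eq:series}): the spin-orbit term in
$\HH_3$ connects non-degenerate states and acts only in second order.

The second term is new. The tidal force acts on the total energy of the electron,
including a cyclotron or spin quantum, while the electric force acts on its
charge. An electric field therefore cannot imitate the tidal field in all states
at once. For a spherical Earth of radius $R_\oplus$, and an angle $\theta$
between the magnetic field and the vertical,
$T_{zz}=(g/R_\oplus)(1-3\cos^2\theta)$. With $g=9.81\,\mathrm{m/s^2}$,
$R_\oplus=6371\,$km and $\omega_c=2\pi\times149\,$GHz, the first two terms are
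\begin{equation}
\frac{\delta\gs}{\gs}\approx6.1\times10^{-40}
+1.06\times10^{-39}\,(1-3\cos^2\theta).
\end{equation}
For a vertical field the tidal term is larger than the acceleration term by the
factor $2\hbar\omega_c/(mgR_\oplus)\approx3.5$, and the sum is
$-1.5\times10^{-39}$.

It remains to evaluate $\Delta_{\rm odd}$, which we do for a vertical trap. Let
$\omega_c\to\infty$ in Eq.~(\ref{eq:levels}) with the metric, $u(z)$ and
$b(z)/\omega_c$ fixed. The terms in its first line that are linear in $\FF'$ or
$\FF''$ contribute $O(\hbar\omega_c)$ to $\Sigma$, because
$\omega_+^2+\omega_-^2-M^2b^2=-Mw$ does not grow with $\omega_c$. The same bound
holds for all other terms containing odd data, except
$-\FF'^2/(2\omega_z^2)$. There
$\FF'=\hbar(b'+g\omega_c)(I_++\kappa s)+O(\hbar/\omega_c)$, so that
$\Delta_{\rm odd}=a\hbar\omega_c(b'+g\omega_c)^2/\omega_z^2+O(\hbar\omega_c)$.
The leading contribution to Eq.~(\ref{eq:shift}) is therefore
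\begin{equation}
-\frac{\Delta_{\rm odd}}{2\omega_c^2}\simeq
-\frac{a\hbar\omega_c}{2m\omega_z^2}
\Big(\frac{\partial_zB}{B}+\frac{g}{c^2}\Big)^2, \label{eq:gradient}
\end{equation}
where $B$ is the locally measured field at the electron. For
$\omega_z=2\pi\times200\,$MHz and $\partial_zB=0$ this is $-5\times10^{-46}$ and
can be neglected. A magnetic gradient, however, produces a shift that is linear
in $g$, of size $-(9\times10^{-30}\,\mathrm m)\,\partial_zB/B$. It exceeds the
tidal term once $|\partial_zB/B|$ is above about
$2\times10^{-10}\,\mathrm m^{-1}$. Unlike the tidal term, it changes sign with
the gradient.

\section{Summary and Conclusion}\label{sec:summary}

We have expanded the levels of geonium in a static vacuum spacetime in powers of
$\hbar$, keeping acceleration and curvature exact. For a vertical trap,
Eq.~(\ref{eq:levels}) gives the spectrum for all quantum numbers and arbitrary
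axial field profiles. For a general trap, Eq.~(\ref{eq:main}) extends the
invariance theorem by its first quantum correction and leads to the $\gs$-factor
formula (\ref{eq:gformula}). The quartic anharmonicity and the magnetic bottle
drop out of this formula, while curvature remains. In a symmetric vertical trap
on Earth the curvature term is the largest static gravitational effect through
this order, so a homogeneous field is not a sufficient model of gravity for
geonium.

The remainders are controlled asymptotically in $\hbar$ at fixed quantum numbers;
we have not bounded their constants numerically. Radiative effects enter only
through $a$. Cavity shifts \cite{Hanneke,Day} and the rotation of the Earth
\cite{Ito} lie outside our setting and are much larger than the terms found here.
The static gravitational shifts are far below present experimental accuracy.

\appendix

\section{Reduction of the Dirac equation and construction of the levels}
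\label{app:reduction}

\emph{(i) Elimination.} Let $P=\bm\sigma\cdot\bm\pi$, with the full $\bm\pi$, so
that $P^2=\bm\pi^2+2\bm S\cdot\bm b$. In the standard representation,
\begin{equation}
H-1=\begin{pmatrix}U+Z&Q\\ Q^\dagger&U-2N-Z\end{pmatrix},\qquad
Z=aN\bm S\cdot\hat{\bm b},\qquad Q=F^{1/2}(P-iG)F^{1/2}+\delta Q,
\end{equation}
where $G=a\bm S\cdot\nabla\varphi/N$. The term $\delta Q$ contains $\Upsilon$ and
the cubic remainder of the triad, and has weight at least four. For the
eigenvalue $\EE$ of $H-1$, the lower component is
$\chi=(2N+\EE-U+Z)^{-1}Q^\dagger\phi$. Since $\EE$, $U$ and $Z$ have weight two
and $Q$ has weight one, the upper component obeys
\begin{equation}
\EE\phi=\Big[U+Z+Q\frac{1}{2N}Q^\dagger-\frac14P(\EE-U+Z)P+\dots\Big]\phi .
\label{eq:schur}
\end{equation}
The omitted terms, and all terms with $\delta Q$, have weight at least five.

The third term equals $\frac12F^{1/2}(P-iG)W^{-1}(P+iG)F^{1/2}$. By
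$\sigma_i\sigma_j=\delta_{ij}+i\epsilon_{ijk}\sigma_k$, its Weyl symbol is
\begin{equation}
\frac{N}{W^2}\Big(\frac{\bm\pi^2}{2}+\bm S\cdot\bm b\Big)
+F\,\bm S\cdot(\nabla W^{-1}\times\bm\pi)
+\frac{a}{W^2}\bm S\cdot(\nabla\varphi\times\bm\pi) \label{eq:third}
\end{equation}
plus $\hbar^2$ times a scalar function of $\bm x$. At weight four this function
is a constant.

The fourth term already has weight four. Only its expectation value in an
eigenstate $\phi_0$ of $\HH_2$ is needed, and all operators may be replaced by
their leading parts. With $Y=\EE-U-Z$ we have $Y\phi_0=\frac12P^2\phi_0$. The
identity $PYP=\frac12\{P^2,Y\}-\frac12[P,[P,Y]]$ then gives
\begin{equation}
-\tfrac14\av{P(Y+2Z)P}=-\tfrac18\av{P^4+[P,[P,U]]+\{P,\{P,Z\}\}} .
\label{eq:fourth}
\end{equation}
Here $[P,[P,U]]=-\hbar^2\Delta U-4\bm S\cdot(\nabla U\times\bm\pi)$ and
$\{P,\{P,Z\}\}=2a\{\bm S\cdot\bm\pi,\bm b_0\cdot\bm\pi\}$. The Weyl symbol of
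$P^4$ is $(\bm\pi^2)^2+4\bm\pi^2\bm S\cdot\bm b_0$ plus a constant. Adding $U+Z$
to Eqs.~(\ref{eq:third}) and (\ref{eq:fourth}) yields Eq.~(\ref{eq:Heff}).

\emph{(ii) Formal solution.} We adapt the standard expansion about a potential
minimum \cite{Simon}. After the substitution $\bm x=\hbar^{1/2}\bm\xi$, the full
bracket in Eq.~(\ref{eq:schur}) is a formal series
$\sum_{j\ge2}\hbar^{j/2}\mathsf h_j$ of differential operators with polynomial
coefficients. Write $\EE=\sum_{j\ge2}\hbar^{j/2}\EE_j$ and
$\phi=\sum_{j\ge0}\hbar^{j/2}\phi_j$. The operator $\mathsf h_j$ involves only
$\EE_2,\dots,\EE_{j-2}$. Each order therefore has the form
\begin{equation}
(\mathsf h_2-\EE_2)\phi_j=\EE_{j+2}\phi_0+(\text{terms already known}).
\end{equation}
The eigenfunctions of $\mathsf h_2$ are polynomials times a Gaussian, and their
finite linear combinations are preserved by all $\mathsf h_j$. Since $\EE_2$ is a
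simple eigenvalue, projection onto $\phi_0$ fixes $\EE_{j+2}$, and
$\phi_j\perp\phi_0$ is a finite sum of eigenfunctions. In particular $\EE_4$ is
given by the usual second order formula. Under $\bm\xi\to-\bm\xi$ a term of
weight $j$ in $H$ is multiplied by $(-1)^j$, and $\phi_0$ has definite parity.
By uniqueness $\EE$ is even in $\hbar^{1/2}$, which proves
Eq.~(\ref{eq:series}).

\emph{(iii) Remainder.} Expanding $\chi$ in the same way gives a formal solution
of the Dirac equation. We truncate it at weight $2L+2$ and multiply by a fixed
smooth cutoff that equals one near $\bm x=0$. A Taylor remainder $O(x^p)$ acting
on a polynomial times the Gaussian has relative norm $O(\hbar^{p/2})$, and the
cutoff error is exponentially small. This proves Eq.~(\ref{eq:quasi}).

\section{Level shifts in the vertical trap}\label{app:vertical}

We use the coordinate $\zeta$ with $\dd\zeta=\dd z/\sqrt M$. Through weight four
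it turns $\frac12Mp_z^2$ into $\frac12p_\zeta^2$ plus a constant, and primes
become $\zeta$-derivatives. With $L_z=xp_y-yp_x$, Eqs.~(\ref{eq:Heff}) and
(\ref{eq:axial}) give
\begin{align}
\HH={}&\tfrac12p_\zeta^2+u+\HH_\perp(\zeta)+V_3+V_4+\HH_C+\HH_D,\nonumber\\
\HH_\perp={}&M\big(\tfrac12p_\perp^2+\tfrac12bL_z+\tfrac18b^2\rho^2
+\kappa bS_z\big)-\tfrac14w\rho^2,\nonumber\\
V_3={}&-\tfrac12\kappa b'(xS_x+yS_y)-ag\,\bm S\cdot(\ez\times\bm\pi),\\
V_4={}&-\tfrac{\mu}{16}\rho^2L_z+\tfrac1{64}(u_\perp-2\omega_c\mu)\rho^4
-\tfrac{\kappa}{4}(\mu+3T\omega_c)\rho^2S_z-\tfrac{3T}{8}\rho^2\bm\pi^2 .
\nonumber
\end{align}
We have omitted terms of weight four that are proportional to $S_x$ or $S_y$,
since they have no diagonal elements. At fixed $\zeta$, the eigenvalues of
$\HH_\perp$ are $\FF(\zeta)$. In terms of ladder operators $c_\pm$ at $\zeta=0$,
\begin{equation}
x+iy=\sqrt{\frac{2\hbar}{D}}\,(c_+^\dagger+c_-),\qquad
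\pi_x+i\pi_y=i\sqrt{\frac{2\hbar}{D}}\,(\omega_+c_+^\dagger+\omega_-c_-),
\label{eq:ladder}
\end{equation}
and $\HH_\perp'=\FF'+\hbar D\eta\,(c_+c_-+c_+^\dagger c_-^\dagger)$. The terms of
weight three fall into three groups. They lead to different intermediate states
and do not interfere. Constants are dropped throughout.

\emph{(i) Axial terms.} The anharmonic oscillator with the perturbation
$\FF'\zeta+\frac12\FF''\zeta^2+\frac16u'''\zeta^3+\frac1{24}u''''\zeta^4$ gives
the first line of Eq.~(\ref{eq:levels}).

\emph{(ii) Terms changing both $n$ and $\ell$.} Second order perturbation theory
at fixed $\zeta$ shows that
$\frac12\av{\HH_\perp''}=\frac12\FF''+\hbar D\eta^2(I_++I_-)$. The last term adds
$\hbar^2D\eta^2(I_++I_-)I_z/\omega_z$ to the energy. The coupling
$\hbar D\eta\,\zeta(c_+c_-+c_+^\dagger c_-^\dagger)$ adds
\begin{equation}
\frac{\hbar^2D^2\eta^2}{2\omega_z}\Big[
\frac{n\ell k-(n+1)(\ell+1)(k+1)}{D+\omega_z}
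+\frac{n\ell(k+1)-(n+1)(\ell+1)k}{D-\omega_z}\Big].
\end{equation}
The sum is $\hbar^2D\eta^2[DI_+I_--\omega_zI_z(I_++I_-)]/(D^2-\omega_z^2)$, the
first term in the second line.

\emph{(iii) Spin flips.} With the spin lowering matrix $\sigma_-$, we have
$V_3=\frac\hbar2\sqrt{2\hbar/D}\,\sigma_-(\lambda_+c_+^\dagger+\lambda_-c_-)
+\mathrm{h.c.}$ The shifts for $s=+\frac12$ and $s=-\frac12$ are
\begin{equation}
\frac{\hbar^2}{2D}\Big[\frac{\lambda_+^2(n+1)}{\kappa\omega_c-\omega_+}
+\frac{\lambda_-^2\ell}{\kappa\omega_c-\omega_-}\Big],\qquad
-\frac{\hbar^2}{2D}\Big[\frac{\lambda_+^2n}{\kappa\omega_c-\omega_+}
+\frac{\lambda_-^2(\ell+1)}{\kappa\omega_c-\omega_-}\Big].
\end{equation}
Up to a common constant this is the second term in the second line.

\emph{(iv) Diagonal terms.} The diagonal element of a Weyl ordered quartic is,
up to a constant, its classical phase average at the actions $\hbar I_j$.
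Equation~(\ref{eq:ladder}) gives $L_z=\frac12D(r_+-r_-)$ and the averages
\begin{gather}
\overline{\rho^2}=r_++r_-,\qquad \overline{\rho^4}=r_+^2+4r_+r_-+r_-^2,\qquad
\overline{(\bm x\times\bm\pi)_z}=\omega_+r_++\omega_-r_-,\nonumber\\
\overline{\pi_\perp^2}=\omega_+^2r_++\omega_-^2r_-,\qquad
\overline{\pi_z^2}=\omega_z^2r_z,\qquad
\overline{\rho^2\pi_\perp^2}=\omega_+^2r_+^2+\omega_c^2r_+r_-+\omega_-^2r_-^2,\\
\overline{(\bm\pi^2)^2}=\big(\overline{\bm\pi^2}\big)^2
+\tfrac12w^2r_+r_-+\tfrac12\omega_z^4r_z^2 .\nonumber
\end{gather}
Inserting them into $V_4+\HH_C+\HH_D$ gives the last four lines of
Eq.~(\ref{eq:levels}).

\section{Proof of the quantum invariance theorem}\label{app:theorem}

\emph{(i) Quadratic Hamiltonians.} Consider
$\frac12\bm\pi\cdot\mathsf G\bm\pi+\bm\pi\cdot\mathsf M\bm x
+\frac12\bm x\cdot K\bm x$, and let $\mathsf B\bm v=\bm b_0\times\bm v$. The
equations of motion for $(\bm x,\bm\pi)$ have the matrix
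\begin{equation}
\mathsf A=\begin{pmatrix}\mathsf M&\mathsf G\\
-K+\mathsf B\mathsf M&\;-\mathsf M^{T}+\mathsf B\mathsf G\end{pmatrix},\qquad
\sum_j\omega_j^2=-\tfrac12\tr\mathsf A^2 .
\end{equation}
For $\mathsf G=1$ and $\mathsf M=0$ the sum is $\omega_c^2+\tr K$. By
Eq.~(\ref{eq:maxE}), $\Sigma=-g^2$ at leading order. The first variation of the
sum about this point is
$\tr\delta K+\tr[(K-\mathsf B^2)\delta\mathsf G]-2\tr(\mathsf B\,\delta\mathsf M)$.
Hence a quadratic perturbation $f_2(\bm x,\bm\pi)$ changes $\sum_j\omega_j^2$ by
$\LL f_2$, where
\begin{equation}
\LL=\Delta_x+R_{ij}\partial_{\pi_i}\partial_{\pi_j}
+2\bm b_0\cdot(\nabla_x\times\nabla_\pi),\qquad
R=K+\omega_c^2(1-\ez\ez^{T}).
\end{equation}
Note that $\tr R=2\omega_c^2-g^2$ and $R_{zz}=K_{zz}$.

\emph{(ii) Quartic perturbations.} We replace a quartic by its Gaussian average,
an idea familiar from self-consistent phonon theory \cite{Hooton}. Let $f$ be a
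homogeneous quartic with the phase average $\frac12\sum_{ij}\chi_{ij}I_iI_j$.
Raising $I_j$ from $\frac12$ to $\frac32$, with the other actions at $\frac12$,
changes its diagonal element by $\chi_{jj}+\frac12\sum_{i\ne j}\chi_{ij}$.

Now convolve $f$ with the Wigner function of the state $n=k=\ell=0$, and let
$f_2$ be the quadratic part of the result. The convolution commutes with phase
averaging. The quadratic parts that it produces from $I_j^2$ and from $I_iI_j$,
$i\neq j$, are $2I_j$ and $\frac12(I_i+I_j)$. The phase average of $f_2$ is
therefore $\sum_jI_j(\chi_{jj}+\frac12\sum_{i\ne j}\chi_{ij})$. So $f$ and $f_2$
shift the three fundamental frequencies equally. Since $\LL$ has constant
coefficients, it commutes with the convolution, and $\LL f_2=\av{\LL f}$.

A term $\bm S\cdot\bm v$ with quadratic $\bm v$ acts on the orbital transitions
as $-\frac\hbar2v_z$, and it shifts $\bar\omega_s$ by $\av{v_z}$. Altogether, the
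contribution of $f+\bm S\cdot\bm v$ to $\Sigma$ is
\begin{equation}
\SSS[f+\bm S\cdot\bm v]=\av{\LL f}-\frac\hbar2\LL v_z
-\frac{2\omega_c}{\kappa}\av{v_z}. \label{eq:S}
\end{equation}

\emph{(iii) Evaluation.} In a stationary state $\dd\av{x_ix_j}/\dd t=0$. Thus the
symmetrized moment $\av{x_i\pi_j}$ is antisymmetric and equals
$\frac12\epsilon_{ijk}\Lambda_k$. For a linear vector field $\bm l(\bm x)$ and a
symmetric matrix $C$ it follows that
\begin{equation}
\av{\bm\pi\cdot\bm l}=\tfrac12\bm\Lambda\cdot(\nabla\times\bm l),\qquad
\av{C\bm x\times\bm\pi}=\tfrac12(\tr C-C)\bm\Lambda .
\end{equation}

For $\HH_A$ we have
$\LL f=\Delta U_4+\bm\pi\cdot\Delta\A_3+2\bm b_0\cdot\bm b_2$ and
$\bm v=\kappa\bm b_2$. The two terms containing $\av{\bm b_2}$ cancel in
Eq.~(\ref{eq:S}), and only Laplacians remain. With Eqs.~(\ref{eq:maxE}) and
(\ref{eq:maxB}),
\begin{align}
\SSS[\HH_A]&=\av{\Delta U_4}
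+\tfrac12(\bm\Lambda-\kappa\hbar\ez)\cdot\Delta\bm b_2\nonumber\\
&=\tr[(2TK-T^2)X]+\av y
+(\bm\Lambda-\kappa\hbar\ez)\cdot(\omega_cT\ez+\tfrac12\bm y_b). \label{eq:SA}
\end{align}
For $\HH_B$ we have $\LL f=3\tau\tr R+6\bm b_0\cdot(T\bm x\times\bm\pi)$,
$v_z=3\kappa\omega_c\tau$ and $\LL v_z=0$. Hence
\begin{equation}
\SSS[\HH_B]=-3\omega_c\bm\Lambda\cdot T\ez-3g^2\av\tau .
\end{equation}
For $\HH_C$ we have $\LL v_z=2\omega_c(\tr C-C_{zz})$, so that
\begin{equation}
\SSS[\HH_C]=\omega_c(\hbar\ez+\bm\Lambda/\kappa)\cdot(C-\tr C)\ez,\qquad
\tr C=-(\tfrac12+a)g^2 .
\end{equation}
For $\HH_D$ we have $\LL f=-\frac12\bm\pi^2\tr R-\bm\pi\cdot R\bm\pi$,
$v_z=-\frac12\omega_c(\bm\pi^2+a\pi_z^2)$ and
$\LL v_z=-\omega_c(\tr R+aK_{zz})$. Hence
\begin{equation}
\SSS[\HH_D]=\hbar\omega_c^3-\frac{1+2a}{\kappa}\omega_c^2(\Pi_{xx}+\Pi_{yy})
-\tr(K\Pi)+\frac a2\hbar\omega_cK_{zz}
+\frac{g^2}{2}(\tr\Pi-\hbar\omega_c). \label{eq:SD}
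\end{equation}

We add Eqs.~(\ref{eq:SA})--(\ref{eq:SD}). The vector multiplying $\omega_cT\ez$
is
\begin{equation}
(\bm\Lambda-\kappa\hbar\ez)-3\bm\Lambda+(1-a)(\hbar\ez+\bm\Lambda/\kappa)
=-2a\hbar\ez-\frac{1+3a}{1+a}\bm\Lambda ,
\end{equation}
which gives Eq.~(\ref{eq:tid}). The terms that contain neither $T$ nor odd data
explicitly give Eq.~(\ref{eq:rel}). The remaining terms, together with $\HH_E$
and the second order of $\HH_3$, are
\begin{align}
\Delta_{\rm odd}={}&\frac2\hbar\sum_j\epsilon_j\omega_j(d_j-d_0)
-\frac{2\omega_c}{\hbar\kappa}(d_s-d_0)+\SSS[\HH_E]+\av y
+\tfrac12(\bm\Lambda-\kappa\hbar\ez)\cdot\bm y_b\nonumber\\
&+g^2\Big[(\tfrac12+a)\,\omega_c(\hbar+\Lambda_z/\kappa)
+\tfrac12(\tr\Pi-\hbar\omega_c)-3\av\tau\Big]. \label{eq:odd}
\end{align}
Here
$d_\nu=\sum_{\nu'\ne\nu}|\langle\nu'|\HH_3|\nu\rangle|^2/
[\hbar(E^{(1)}_\nu-E^{(1)}_{\nu'})]$
is a finite sum, and $\nu=0,j,s$ labels the initial state and the four final
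states. The operator $\HH_3$ is linear in the odd data, while $\HH_E$, $y$ and
$\bm y_b$ are at least quadratic. None of them contains $U_4$ or $\bm b_2$. By
Eq.~(\ref{eq:series}), all further corrections to $\Sigma$ are $O(\hbar^2)$. This
completes the proof of Eq.~(\ref{eq:main}).

\begin{thebibliography}{99}
\bibitem{BG86} L.~S.~Brown and G.~Gabrielse, Rev. Mod. Phys. \textbf{58}, 233
(1986).
\bibitem{Hanneke} D.~Hanneke, S.~Fogwell Hoogerheide, and G.~Gabrielse, Phys.
Rev. A \textbf{83}, 052122 (2011), arXiv:1009.4831.
\bibitem{Fan} X.~Fan, T.~G.~Myers, B.~A.~D.~Sukra, and G.~Gabrielse, Phys. Rev.
Lett. \textbf{130}, 071801 (2023).
\bibitem{Review} G.~Gabrielse and G.~Venanzoni, \emph{Measured lepton magnetic
moments}, arXiv:2507.11268.
\bibitem{BG82} L.~S.~Brown and G.~Gabrielse, Phys. Rev. A \textbf{25}, 2423
(1982).
\bibitem{Ketter} J.~Ketter \emph{et al.}, Int. J. Mass Spectrom. \textbf{358}, 1
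(2014), arXiv:1305.4861; \textbf{361}, 34 (2014), arXiv:1310.4463.
\bibitem{Wienczek} A.~Wienczek, C.~Moore, and U.~D.~Jentschura, Phys. Rev. A
\textbf{106}, 012816 (2022).
\bibitem{Parker} L.~Parker, Phys. Rev. D \textbf{22}, 1922 (1980).
\bibitem{Jentschura} U.~D.~Jentschura, Phys. Rev. A \textbf{98}, 032508 (2018),
arXiv:1808.02089.
\bibitem{Landry} A.~Landry and F.~Hammad, \emph{Landau levels in a gravitational
field: The Schwarzschild spacetime case}, arXiv:1909.01827.
\bibitem{OST17} Yu.~N.~Obukhov, A.~J.~Silenko, and O.~V.~Teryaev, Phys. Rev. D
\textbf{96}, 105005 (2017), arXiv:1708.05601.
\bibitem{Alibabaei} A.~Alibabaei, P.~K.~Schwartz, and D.~Giulini, Class. Quantum
Grav. \textbf{40}, 235014 (2023), arXiv:2307.04743.
\bibitem{UMS} S.~Ulbricht, R.~A.~M\"uller, and A.~Surzhykov, Phys. Rev. D
\textbf{100}, 064029 (2019), arXiv:1907.01460.
\bibitem{Ito} A.~Ito, Class. Quantum Grav. \textbf{38}, 195015 (2021),
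arXiv:2011.11217.
\bibitem{HehlNi} F.~W.~Hehl and W.-T.~Ni, Phys. Rev. D \textbf{42}, 2045 (1990).
\bibitem{OST16} Yu.~N.~Obukhov, A.~J.~Silenko, and O.~V.~Teryaev, Phys. Rev. D
\textbf{94}, 044019 (2016).
\bibitem{Day} H.~Day, R.~Harnik, Y.~Kahn, S.~Pavaskar, and K.~Zhou,
\emph{Quantum calculations of the cavity shift in electron magnetic moment
measurements}, arXiv:2511.07514.
\bibitem{Simon} B.~Simon, Ann. Inst. H. Poincar\'e A \textbf{38}, 295 (1983).
\bibitem{Hooton} D.~J.~Hooton, Philos. Mag. \textbf{46}, 422 (1955).
\end{thebibliography}

\end{document}
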